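\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\mathbb{V}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ord}[1]{{\mathcal O}\left(#1\right)}
\newcommand{\dlim}{\xrightarrow[n\to\infty]{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{df}{Definition}

\title[Histories in two graph evolution models: a short proof]
{A short proof of the asymptotic enumeration and the limit laws for histories in two random graph evolution models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Azzouz, Bodini, Durand and Gittenberger recently determined the asymptotic number of histories in an undirected and a directed model of growing multigraphs, and proved a central limit theorem for the number of vertices in each. Their proofs use Bessel functions and the discrete Laplace method for the first model, and a Borel transform and admissible functions for the second. We obtain all four theorems from one elementary argument. The number of histories with a given number of vertices is a partial sum of a positive series. The full series has a closed form, which is essentially a gamma density times a Poisson probability. Stirling's formula and dominated convergence then finish the proof. A local limit theorem and the convergence of all moments follow as well.
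\end{abstract}

\maketitle

\section{Introduction}

When a network is recorded together with the order in which its parts appeared, it is natural to count the possible courses of its growth. Azzouz, Bodini, Durand and Gittenberger~\cite{ABDG} do this for multigraphs that gain one vertex or one edge in each time step. In their \emph{undirected independent growth model} (UIG-model) an edge joins two distinct vertices. In their \emph{directed independent growth model} (DIG-model) it is an arbitrary ordered pair of vertices. Their main results \cite[Theorems~1--4]{ABDG} give, for each model, the asymptotic number of histories with $n$ steps and a central limit theorem for the number of vertices, with asymptotic mean and variance.

The generating functions of both models diverge, and \cite{ABDG} deals with this in two different ways. For the UIG-model, partial fractions lead to a sum of Bessel functions. This sum is estimated by the discrete Laplace method, and then once more with a parameter for the limit law. For the DIG-model, a Borel transform yields an entire function, which is shown to be admissible in the sense of Hayman~\cite{Hayman} and to meet the conditions of a limit theorem from~\cite{DGK}. The earlier extended abstract~\cite{ABDGconf} relies on a variant of bivariate Hayman admissibility for its limit theorem.

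Sorted by the number of vertices, histories are counted by relatives of the Stirling numbers of the second kind $S(n,m)$, namely rescaled Legendre--Stirling numbers and central factorial numbers. Their leading term for fixed $m$ is well known, see \cite[(1.4)]{GLN}. That paper also proves a local limit theorem, but with weights $(2m)!$, which move the mass to a different range of $m$. The work closest to ours in method concerns $S(n,m)$ itself. Hwang, Li and Zacharovas~\cite{HLZ}, following an approach of Menon~\cite{Menon}, compare $S(n,m)$ with $m^n/m!$ and deduce the asymptotics of the Bell numbers and the limit laws by elementary means. We follow the same general plan. Adell \cite[Sections~2 and~3]{Adell} makes this comparison by way of the product formula for the generating function, and our identity~\eqref{tail} is the analogue of his representation by sums of geometric random variables. The use of dominated convergence is borrowed from a familiar proof of Stirling's formula, see for instance~\cite{Patin}.

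We give a single proof of \cite[Theorems~1--4]{ABDG}, based on two observations. First, the leading term for fixed $m$ is always an upper bound, and it is still asymptotically exact for the values of $m$ that matter. Second, this term factors into a gamma density and a much wider Poisson distribution, so that the Poisson factor is asymptotically constant where the mass lies. We need no alternating sums, Bessel functions or complex analysis, we solve no perturbed saddle-point equation, and we do not split sums into central parts and tails. No result of the papers above is used in the proofs.

\medskip
Section~\ref{sec:models} describes both models by one formula and finds the asymptotic number of histories. Section~\ref{sec:vertices} derives the limit laws. Section~\ref{sec:weighted} notes what the same proof gives for weighted histories and for two further models.

\subsubsection*{Notations and facts}
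We write $\varphi(y)=e^{-y^2/2}/\sqrt{2\pi}$ and use the convention $0^0=1$. For $x>0$, the Lambert function $W(x)$ is the positive solution of $We^W=x$, and $W(x)\sim\log x$ as $x\to\infty$. We use Stirling's formula $j!\sim\sqrt{2\pi j}\,(j/e)^j$ and the dominated convergence theorem.

\section{The UIG-model and the DIG-model: the number of histories}
\label{sec:models}

\begin{df}
A \emph{history} is a finite sequence of steps, starting from the empty graph, each of which adds a new vertex or an edge on the vertices already present. Edges may be repeated. With $k$ vertices present, there are $\lambda_k=\binom k2$ choices for an edge in the UIG-model and $\lambda_k=k^2$ choices in the DIG-model.
\end{df}

To treat the models together we write
\[
\lambda_k=\frac{k(k-d)}{\theta^2},
\qquad\text{where}\qquad
(d,\theta)=
\begin{cases}
(1,\sqrt2) & \text{in the UIG-model},\\
(0,1) & \text{in the DIG-model}.
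\end{cases}
\]
For $n\ge1$ let $T_{n,m}$ be the number of histories with $n$ steps and $m$ vertices, so that $T_{n,m}=0$ unless $1\le m\le n$, and let $T_n=\sum_mT_{n,m}$. The $k$-th vertex is followed by an arbitrary sequence of edges, each with $\lambda_k$ choices. Hence
\begin{equation}\label{product}
\sum_{n\ge1}T_{n,m}t^n=\prod_{k=1}^m\frac{t}{1-\lambda_kt}\qquad(m\ge1).
\end{equation}
All that follows holds for $d\in\{0,1\}$ and any fixed $\theta>0$, if \eqref{product} is taken as the definition of $T_{n,m}$.

\begin{prop}\label{prop:bounds}
For $n,m\ge1$ put
\[
A_{n,m}=\frac{\lambda_m^{n-1}}{\prod_{k=1}^{m-1}(\lambda_m-\lambda_k)}.
\]
Then $T_{n,1}=A_{n,1}$, and for $m\ge2$
\begin{equation}\label{bounds}
0\le A_{n,m}-T_{n,m}\le\frac{A_{n,m-1}}{\lambda_m-\lambda_{m-1}}.
\end{equation}
Moreover, with $j=2m-d$ and $N=2n-d$,
\begin{equation}\label{closed}
A_{n,m}=2\left(\frac{j}{2\theta}\right)^{N}\frac{\theta^j}{j!}\left(1-\frac d{j^2}\right)^{n-1}.
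\end{equation}
\end{prop}

\begin{proof}
Clearly $T_{n,1}=\lambda_1^{n-1}=A_{n,1}$. Let $m\ge2$. Splitting off the last factor of \eqref{product} gives
\[
T_{n,m}=\sum_{i=1}^{n-1}T_{i,m-1}\lambda_m^{n-1-i}.
\]
Since $0\le\lambda_1<\dots<\lambda_m$, the series \eqref{product} for $m-1$ vertices converges at $t=1/\lambda_m$, with value $\prod_{k<m}(\lambda_m-\lambda_k)^{-1}$. So the last sum, extended over all $i\ge1$, equals $A_{n,m}$, and
\begin{equation}\label{tail}
A_{n,m}-T_{n,m}=\sum_{i\ge n}T_{i,m-1}\lambda_m^{n-1-i}\ge0.
\end{equation}
Thus $T\le A$ for all indices. Inserting $T_{i,m-1}\le A_{i,m-1}=A_{n,m-1}\lambda_{m-1}^{i-n}$ into \eqref{tail} and summing the geometric series proves \eqref{bounds}.

For \eqref{closed} we use $\lambda_m=(j^2-d)/(2\theta)^2$ and $\lambda_m-\lambda_k=(m-k)(m+k-d)/\theta^2$. The latter gives
\[
\prod_{k=1}^{m-1}(\lambda_m-\lambda_k)
=\frac{(m-1)!\,(j-1)!}{\theta^{2m-2}\,(m-d)!}
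=\frac12\left(\frac{2\theta}{j}\right)^{2-d}\frac{j!}{\theta^j},
\]
because $(m-1)!/(m-d)!=(2/j)^{1-d}$ for $d=0$ and for $d=1$.
\end{proof}

\begin{remark}
For $\lambda_k=k$ the same argument gives the first two Bonferroni inequalities for $S(n,m)$. There the gap $\lambda_m-\lambda_{m-1}$ equals $1$, and in the central range the upper bound is too large by a factor $e$, see~\cite{HLZ}. In our models the gap tends to infinity, and this is why one term suffices.
\end{remark}

\subsection{Asymptotic analysis}
We keep the notation $j=2m-d$ and $N=2n-d$, and set
\[
\omega=\omega_n=W(2n/\theta),\qquad r=\frac{2n}{\omega}=\theta e^{\omega}.
\]
The centre, the scale and the normalizing constant are
\[
\mu_n=\frac{N}{2\omega}+\frac d2,\qquad
\sigma_n=\frac{\sqrt N}{2\omega},\qquad
K_n=\frac{e^r}{\omega}\sqrt{\frac Nr}\left(\frac{N}{2e\theta\omega}\right)^{N}.
\]
Finally, let $y_m=(m-\mu_n)/\sigma_n$. Equivalently,
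\begin{equation}\label{scaling}
\omega j=N+y_m\sqrt N.
\end{equation}
Since $\omega\sim\log n$, each of $\omega$, $r$ and $\sigma_n$ tends to infinity.

\begin{prop}\label{prop:local}
As $n\to\infty$, the following statements hold.
\begin{enumerate}
\item[(a)] $\sigma_nT_{n,m}/K_n=\varphi(y_m)+o(1)$, uniformly for $y_m$ in any bounded interval.
\item[(b)] $\sigma_nT_{n,m}/K_n\le(1+|y_m|)e^{-|y_m|}$ for all sufficiently large $n$ and all $m$.
\item[(c)] If $f\colon\RR\to\RR$ has finitely many discontinuities and $|f|$ is bounded by a polynomial, then
\[
\frac1{K_n}\sum_mf(y_m)\,T_{n,m}\longrightarrow\int_{\RR}f(y)\varphi(y)\,dy.
\]
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: Factorization.}
Let $m\ge1$. Since $\theta=re^{-\omega}$, we have $j^N\theta^j/j!=(j^Ne^{-\omega j})(r^j/j!)$. Define
\[
h_n(y)=\left(1+\frac y{\sqrt N}\right)^Ne^{-y\sqrt N},
\qquad
p_n(j)=\sqrt r\,e^{-r}\frac{r^j}{j!}.
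\]
By \eqref{scaling} we have $y_m>-\sqrt N$ and $j^Ne^{-\omega j}=(N/(e\omega))^Nh_n(y_m)$. So \eqref{closed} becomes the exact identity
\begin{equation}\label{factor}
\frac{\sigma_nA_{n,m}}{K_n}=h_n(y_m)\,p_n(j)\left(1-\frac d{j^2}\right)^{n-1}.
\end{equation}

\medskip\noindent
\emph{Step 2: The gamma factor.}
For $y>-\sqrt N$, differentiation shows that
\[
\log h_n(y)=-\int_0^y\frac{s\,ds}{1+s/\sqrt N}.
\]
Hence $h_n(y)\to e^{-y^2/2}$ uniformly on bounded intervals. The denominator is positive and at most $1+|s|$, so also
\[
h_n(y)\le\exp\left(-\int_0^{|y|}\frac{s\,ds}{1+s}\right)=(1+|y|)e^{-|y|}.
\]

\medskip\noindent
\emph{Step 3: The Poisson factor.}
If $j=r+o(\sqrt r)$, then Stirling's formula gives
\[
p_n(j)\sim\sqrt{\frac r{2\pi j}}\,\exp\left(j-r-j\log\frac jr\right)\longrightarrow\frac1{\sqrt{2\pi}},
\]
because the exponent is $\Ord{(j-r)^2/r}$. This applies uniformly when $y_m$ is bounded, since then by \eqref{scaling}
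\[
j-r=\frac{y_m\sqrt N-d}{\omega}=\Ord{\sqrt{r/\omega}}.
\]
It also applies to the integer $\lfloor r\rfloor$, where $p_n$ is maximal because $p_n(j)/p_n(j-1)=r/j$. Therefore $p_n(j)\le1$ for all $j$ once $n$ is large.

\medskip\noindent
\emph{Step 4: Proof of \textup{(a)} and \textup{(b)}.}
The last factor in \eqref{factor} lies in $[0,1]$. For bounded $y_m$ it tends to $1$, as $n/j^2\sim\omega^2/(4n)\to0$. So (a) and (b) hold with $A_{n,m}$ in place of $T_{n,m}$, for $m\ge1$. Since $T_{n,m}\le A_{n,m}$, this proves (b). It also shows that $\sigma_nA_{n,m-1}/K_n\le1$ for large $n$ and $m\ge2$. For bounded $y_m$, inequality \eqref{bounds} now gives
\[
0\le\frac{\sigma_n(A_{n,m}-T_{n,m})}{K_n}\le\frac1{\lambda_m-\lambda_{m-1}}=\frac{\theta^2}{j-1}\sim\frac{\theta^2}{r}\longrightarrow0,
\]
which proves (a).

\medskip\noindent
\emph{Step 5: Proof of \textup{(c)}.}
Put $m(x)=\lfloor\mu_n+x\sigma_n\rfloor$. This function takes each integer value on an interval of length $1/\sigma_n$, so
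\[
\frac1{K_n}\sum_mf(y_m)\,T_{n,m}=\int_{\RR}f(y_{m(x)})\,\frac{\sigma_nT_{n,m(x)}}{K_n}\,dx.
\]
We have $|y_{m(x)}-x|\le1/\sigma_n\to0$. By (a), the integrand tends to $f(x)\varphi(x)$ wherever $f$ is continuous. By (b), for large $n$ its absolute value is at most $Ce^{-|x|/2}$, where $C$ depends only on $f$. Dominated convergence gives (c).
\end{proof}

\begin{theorem}[{\cite[Theorems~1 and~3]{ABDG}}]\label{thm:count}
As $n\to\infty$,
\[
T_n\sim\left(\frac{\theta\omega_n}{n}\right)^{d}\frac{1}{2^{2n}\sqrt{1+\omega_n}}
\exp\left(2n\left(\omega_n-1+\frac1{\omega_n}\right)\right).
\]
In the UIG-model $\omega_n=W(n\sqrt2)$ and the first factor is $\sqrt2\,\omega_n/n$. In the DIG-model $\omega_n=W(2n)$ and the first factor is $1$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:local}(c) with $f=1$ gives $T_n\sim K_n$. Since $N/r\sim\omega$, $(N/(2n))^N\to e^{-d}$ and $2n/(\theta\omega)=e^\omega$, we get
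\[
K_n\sim\frac{e^{r-d}}{\sqrt\omega}\left(\frac{e^{\omega-1}}2\right)^{2n-d}
=\frac{(2e^{-\omega})^d}{2^{2n}\sqrt\omega}\,e^{2n(\omega-1)+r}.
\]
Now use $2e^{-\omega}=\theta\omega/n$, $r=2n/\omega$ and $\omega\sim1+\omega$.
\end{proof}

\section{Distribution of the number of vertices in both models}
\label{sec:vertices}

Let $U_n$ be the random variable with $\PP(U_n=m)=T_{n,m}/T_n$. In either model it counts the vertices of a history drawn uniformly from those with $n$ steps. Its limit law needs no further estimate.

\begin{theorem}[{\cite[Theorems~2 and~4]{ABDG}}]\label{thm:clt}
With $\omega_n$ as in Theorem~\ref{thm:count},
\[
\EE[U_n]=\frac n{\omega_n}+o\left(\frac{\sqrt n}{\omega_n}\right),
\qquad
\Var(U_n)\sim\frac{n}{2\omega_n(\omega_n+1)},
\qquad
\frac{U_n-\EE[U_n]}{\sqrt{\Var(U_n)}}\dlim\mathcal N(0,1).
\]
\end{theorem}

\begin{proof}
Let $Y_n=(U_n-\mu_n)/\sigma_n$. Since $T_n\sim K_n$, Proposition~\ref{prop:local}(c) says that $\EE[f(Y_n)]\to\int f\varphi$. Indicator functions of half-lines show that $Y_n$ converges in distribution to $\mathcal N(0,1)$. The choices $f(y)=y$ and $f(y)=y^2$ give $\EE[Y_n]\to0$ and $\Var(Y_n)\to1$. Hence the standardized variable $(Y_n-\EE[Y_n])/\sqrt{\Var(Y_n)}$, which is the one in the theorem, has the same limit. Moreover,
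\[
\EE[U_n]=\mu_n+o(\sigma_n),\qquad\Var(U_n)\sim\sigma_n^2.
\]
It remains to note that $\mu_n=n/\omega+\Ord1$ and $\sigma_n^2\sim n/(2\omega^2)\sim n/(2\omega(\omega+1))$.
\end{proof}

\begin{remark}
The choices $f(y)=y^k$ show that all moments of $Y_n$ converge to those of $\mathcal N(0,1)$. Parts (a) and (b) of Proposition~\ref{prop:local}, together with $T_n\sim K_n$, give the local limit theorem
\[
\sup_m\left|\sigma_n\PP(U_n=m)-\varphi\left(\frac{m-\mu_n}{\sigma_n}\right)\right|\longrightarrow0.
\]
\end{remark}

\section{Weighted versions and two further models}
\label{sec:weighted}

As in \cite[Section~4]{ABDG}, give a history with $m$ vertices the weight $\alpha^m$, where $\alpha>0$. By \eqref{product}, the number $T_{n,m}$ is homogeneous of degree $n-m$ in $\lambda_1,\dots,\lambda_m$. Replacing $\theta$ by $\theta\sqrt\alpha$ therefore turns $T_{n,m}$ into $\alpha^{-n}\cdot\alpha^mT_{n,m}$. So Theorem~\ref{thm:clt} holds for the weighted models with every fixed $\alpha$. In the UIG-model one has to take $\omega_n=W(n\sqrt{2/\alpha})$.

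The weight may even depend on $n$. Proposition~\ref{prop:bounds} is exact, and the later proofs use only that $\omega\to\infty$, $\omega^2=o(n)$ and $\theta^2=o(r)$. These conditions hold whenever $1\le\alpha_n=o(n/\log n)$, because then $\omega$ is of order $\log n$. This settles a part of the range of growing weights that is discussed heuristically in~\cite{ABDG}.

The conclusion of~\cite{ABDG} mentions two further models, and both are covered. Directed graphs without loops are the case $(d,\theta)=(1,1)$. Undirected graphs with loops have $\lambda_k=\binom{k+1}2$. By \eqref{product}, their histories with $n$ steps and $m$ vertices are equinumerous with the histories of the UIG-model with $n+1$ steps and $m+1$ vertices.

\section{Conclusion}

For a fixed number of vertices the generating function is rational, so the divergence of the full series never has to be confronted. The two models then differ only in the parameters $d$ and $\theta$, and the enumeration, the moments and the limit laws are all instances of the single limit in Proposition~\ref{prop:local}(c).

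The argument does not reach weights of order $n/\log n$ or larger. There the gap $\lambda_m-\lambda_{m-1}$ no longer tends to infinity in the relevant range, and \eqref{bounds} is too weak. The closed form of the Borel transform and the random sampler of~\cite{ABDG} are of independent interest and are not treated here.

\end{document}
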